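\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}[section]

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\sort}{sort}

\title{Monotonicity testing for Ising ferromagnets at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Mossel asked for which ferromagnetic Ising measures a set that is far from monotone must violate monotonicity on a polynomially large fraction of the edges of the hypercube. We prove that this holds on every graph and at every temperature, provided that the total coupling at each site is bounded and the external field has constant sign and is bounded away from zero. This includes models whose Glauber dynamics is exponentially slow. For boxes of the square lattice with free boundary and uniform field we determine the whole phase diagram: the inequality holds everywhere except on the line of phase coexistence, and in particular at the critical point. On that line it holds with plus boundary conditions. The main tool is a random current bound on disagreements that remains valid under monotone constraints and fields of arbitrary sign.
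\end{abstract}

\section{Introduction}

\subsection{A motivating example}

Take the Curie--Weiss model on $n$ spins at low temperature, and let $S$ be the event that the magnetization is at most zero. This event is far from every monotone set. Yet raising one spin of a random configuration almost never takes us out of $S$, because magnetizations near zero are exponentially rare. Ding and Mossel \cite{DM} used this example to show that the basic inequality of monotonicity testing does not extend to all ferromagnets, and asked when it does.

Now add a small positive field. The bottleneck is still there, and the Glauber dynamics is still exponentially slow. But $S$ has become exponentially small, so it is no longer a counterexample. Is there a better one? Monotone constraints can cut the cube into exponentially many pieces, and inside a piece they can cancel the field and restore the coexistence of phases. We will show that this never produces a counterexample, on the complete graph or on any other.

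\subsection{Monotone sets under the Ising measure}

Let $V$ be a set of $n$ sites and order $\Omega=\{-1,1\}^V$ coordinatewise. Given symmetric couplings $J_{ij}\geq0$ with $J_{ii}=0$, and a field $g\in\mathbb R^V$, the Ising measure is
\[
\mu(x)\propto\exp\Big(\sum_{\{i,j\}}J_{ij}x_ix_j+g\cdot x\Big).
\]
The words increasing and decreasing are meant in the weak sense. A set is \emph{monotone} if its indicator is increasing. A set $K$ is \emph{convex} if $x\leq z\leq y$ and $x,y\in K$ imply $z\in K$. We write $x^i$ for $x$ with the spin at $i$ flipped. For $S\subset\Omega$ let $\Psi(S)$ be the set of pairs $(x,x^i)$ with $x_i=-1$, $x\in S$ and $x^i\notin S$, and put
\[
\delta(S)=\frac1n\sum_{(x,y)\in\Psi(S)}\mu(x),\qquad
\epsilon(S)=\min\{\mu(S\oplus A):A\text{ monotone}\}.
\]
For the uniform measure, $\delta(S)\geq\epsilon(S)/n$ by a theorem of Goldreich, Goldwasser, Lehman, Ron and Samorodnitsky \cite{GGLRS}. The second question of \cite{DM} asks for assumptions under which
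\begin{equation}\label{eq:Q}
\delta(S)\geq(\epsilon(S)/n)^a\qquad\text{for all }S\subset\Omega,
\end{equation}
with a constant exponent $a$.

\begin{theorem}\label{thm:main}
Let $\Delta,\gamma>0$. Suppose that $\sum_jJ_{ij}\leq\Delta$ for all $i$, and that either $g_i\geq\gamma$ for all $i$ or $g_i\leq-\gamma$ for all $i$. Then \eqref{eq:Q} holds with
\[
a=3e^{10\Delta/\eta},\qquad\text{where}\quad\eta=\min\Big\{\frac\gamma2,\frac{\gamma^2}{4\Delta}\Big\}.
\]
\end{theorem}

Thus monotonicity can be tested under $\mu$ by inspecting $O((n/\epsilon)^a)$ random edges. The theorem covers all graphs of bounded degree, and the Curie--Weiss model, at any temperature and in any nonzero uniform field.

The purpose of \eqref{eq:Q} in \cite{DM} was to study the chain $M_A$ obtained by rejecting all moves that leave a monotone set $A$. Here we start from the lazy heat-bath dynamics of $\mu$. Its worst-case mixing time can be exponential even for $A=\Omega$, so we consider warm starts.

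\begin{cor}\label{cor:mix}
Suppose that $\sum_jJ_{ij}\leq\Delta$ and $g_i\geq\gamma>0$ for all $i$. Let $A\neq\emptyset$ be monotone and $0<s\leq1/2$. Started from a law bounded by $M\mu(\cdot\mid A)$, the chain $M_A$ is within total variation distance $s$ of $\mu(\cdot\mid A)$ after $(nM/(s\mu(A)))^{a'}$ steps, where $a'=a'(\Delta,\gamma)$.
\end{cor}

The exponent in Theorem~\ref{thm:main} has to diverge as $\gamma\to0$, and the assumption on signs cannot be dropped.

\begin{example}\label{ex:CW}
Let $n$ be even, $J_{ij}=\beta/n$ for $i\neq j$ with $\beta>1$, and $S=\{\sum_ix_i\leq0\}$. Since $S$ is decreasing, the FKG inequality gives
\begin{equation}\label{eq:decr}
\epsilon(S)\geq\min\{\mu(S),\mu(S^c)\}.
\end{equation}
In zero field $\delta(S)\leq e^{-cn}$ for large $n$, with $c=c(\beta)>0$. A field with $|g_i|=\gamma$ changes probabilities by a factor of at most $e^{2\gamma n}$. So for $g\equiv\gamma$ the exponent is at least $c/(2\gamma)-1$. If $\gamma<c/2$ and half of the $g_i$ have each sign, then $\mu(S)\to1/2$ by symmetry, and \eqref{eq:Q} fails for every $a$.
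\end{example}

In the plane we can also treat zero field.

\begin{theorem}\label{thm:plane}
Let $V=\{1,\ldots,L\}^2$ with $L\geq2$, and let $J_{ij}=\beta$ for nearest neighbors and $J_{ij}=0$ otherwise. Let $\beta_c$ be the critical inverse temperature.
\begin{enumerate}
\item[(a)] If $\beta\leq\beta_c$, then $\delta(S)\geq\epsilon(S)/n^a$ for all $S$ and all $g\in\mathbb R^V$, with an absolute constant $a$.
\item[(b)] If $\beta>\beta_c$, then in zero field with plus boundary conditions \eqref{eq:Q} holds with $a=a(\beta)$.
\item[(c)] With free boundary conditions and a uniform field $g$, inequality \eqref{eq:Q} holds with an exponent independent of $L$ if and only if $g\neq0$ or $\beta\leq\beta_c$.
\end{enumerate}
\end{theorem}

The new ingredient behind Theorem~\ref{thm:main} is the next statement. Roughly speaking, it says that however we write $\mu$ as a mixture of constrained Ising measures, the pieces with a large response in a monotone direction are exponentially rare. We write $|\cdot|$ for the Euclidean norm of a vector and $|\cdot|_1$ for its $\ell^1$ norm.

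\begin{theorem}\label{thm:key}
Let $\mu$ and $\eta$ be as in Theorem~\ref{thm:main}. Let $\nu$ be a random probability measure with $\E\nu=\mu$. Assume that $\nu$ is always an Ising measure with couplings between $0$ and $J$ and an arbitrary field, conditioned on a convex set. Let $f:\Omega\to[0,1]$ be such that, almost surely, $\Cov_\nu(f,G)\leq0$ for all increasing $G$. If $\cD=\E\Var_\nu(f)>0$, then
\[
\E\sum_{i\in V}\Cov_\nu(f,x_i)^2\leq\frac5\eta\,\cD\log\frac n\cD .
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

We first recall isotonic regression \cite{RWD}. Given positive weights $w$ on a subset of a cube and a function $f$ on that subset, there is a unique increasing $\rho$ minimizing $w((f-\rho)^2)$. It depends continuously on $w$ and $f$. Like any increasing function it extends to an increasing function on the whole cube, whose level sets are convex. If $L$ is a level set and $G$ is increasing, then $\rho+sG\1_L$ is increasing for small $s>0$. Hence
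\begin{equation}\label{eq:iso}
w\big(\1_L(f-\rho)G\big)\leq0 .
\end{equation}
Taking $G=\pm1$ shows that on $L$ the function $\rho$ equals the average of $f$.

Let $f=\1_S$ with $\epsilon(S)>0$, and let $\cD(w)$ denote the minimum above. Comparing $S$ with the monotone set $\{\rho>1/2\}$ gives
\begin{equation}\label{eq:round}
\epsilon(S)\leq\mu(\min\{\rho,1-\rho\})\leq2\mu(\rho(1-\rho))=2\cD(\mu).
\end{equation}

If $w$ is a multiple of a product measure, then
\begin{equation}\label{eq:product}
\cD(w)\leq2\sum_{(x,y)\in\Psi(S)}w(x).
\end{equation}
This follows from a variant of the sorting argument of \cite{GGLRS}. Let $I_j(F)$ be the sum of $\frac{w(x)w(y)}{w(x)+w(y)}(F(x)-F(y))_+$ over edges $x<y$ in direction $j$. On each edge in direction $i$ where $F$ decreases, replace both values by their weighted mean. This makes $I_i$ vanish and moves $F$ by $2I_i(F)$ in $L^1(w)$. The operation on an edge preserves order and means, so it cannot increase the mean of $(F-F')_+$ for two functions on that edge. As parallel edges have proportional weights, it increases no $I_j$. Doing this for each $i$ in turn takes $f$ to an increasing function with values in $[0,1]$ at $L^1$ distance at most $2\sum_iI_i(f)$. This proves \eqref{eq:product}.

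We pass from $\mu$ to product measures by stochastic localization. The matrix $\Sigma=J+\Delta I$ has spectrum in $[0,2\Delta]$. For $t\in[0,1]$ and $y\in\mathbb R^V$ put
\[
w_{t,y}(x)=\mu(x)\exp\big(y\cdot\Sigma^{1/2}x-\tfrac t2\,x\cdot\Sigma x\big),\qquad H(t,y)=\cD(w_{t,y}).
\]
Then $w_{t,y}$ is a multiple of an Ising measure with couplings $(1-t)J$. If $B_t$ is a standard Brownian motion in $\mathbb R^V$, then $\E w_{t,B_t}=\mu$. Set $\cD_t=\E H(t,B_t)$.

Each value of the minimizer $\rho$ is continuous in $(t,y)$ and always agrees with one of the finitely many Lipschitz functions $w(f\1_L)/w(L)$, where $w=w_{t,y}$. So $\rho$ is Lipschitz in $(t,y)$. By the envelope theorem $H$ has a locally Lipschitz gradient, and its derivatives up to order two grow at most exponentially in $y$. At each point $H$ equals
\[
H_{\mathcal P}=\sum_{L\in\mathcal P}\Big(w(f^2\1_L)-\frac{w(f\1_L)^2}{w(L)}\Big),
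\]
where $\mathcal P$ is the partition into level sets of $\rho$. For each fixed partition, the first and second derivatives of $H$ and $H_{\mathcal P}$ agree almost everywhere on $\{H=H_{\mathcal P}\}$. The operator $\mathcal L=\partial_t+\frac12\nabla_y^2$ annihilates $w_{t,y}(x)$, and $\mathcal L(p^2/q)=q|\nabla_y(p/q)|^2$ whenever $\mathcal Lp=\mathcal Lq=0$. Integrating against the heat kernel, we find that $\cD_t$ is absolutely continuous and that, for almost every $t$,
\[
\cD_t'=-\E\sum_{L\in\mathcal P}w(L)\,\big|\Sigma^{1/2}\Cov_{w(\cdot\mid L)}(f,x)\big|^2,\qquad w=w_{t,B_t}.
\]

Choose $(y,L)$ with probability $\mathbb P(B_t\in dy)\,w_{t,y}(L)$ and let $\nu=w_{t,y}(\cdot\mid L)$. Then $\E\nu=\mu$ and $\E\Var_\nu(f)=\cD_t$. By \eqref{eq:iso}, Theorem~\ref{thm:key} applies. As long as $\cD_t>0$ it gives
\[
\frac d{dt}\log\log\frac n{\cD_t}\leq\frac{10\Delta}\eta .
\]
So $\cD_t$ stays positive and $\cD_1/n\geq(\cD_0/n)^{a/3}$. We have $\cD_0\geq\epsilon(S)/2$ by \eqref{eq:round} and $\cD_1\leq2n\delta(S)$ by \eqref{eq:product}. Since $\epsilon(S)\leq1/2$,
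\[
\delta(S)\geq\tfrac12\big(\epsilon(S)/2n\big)^{a/3}\geq(\epsilon(S)/n)^a .
\]
This proves Theorem~\ref{thm:main}, given Theorem~\ref{thm:key}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:mix}]
We use the argument of \cite{DM}. Partition $A$ into $B$ and $C$, and let $B',C'$ be the nearest monotone sets. By the FKG inequality,
\[
\epsilon(B)+\epsilon(C)\geq\mu(B'\cap C')\geq\mu(B')\mu(C')\geq\mu(B)\mu(C)-\epsilon(B)-\epsilon(C).
\]
Every edge of $\Psi(B)\cup\Psi(C)$ joins $B$ to $C$, and each upward move has probability at least $1/(2n(1+e^{2\Delta}))$. By Theorem~\ref{thm:main}, the stationary flow from $B$ to $C$ is at least $(\mu(B)\mu(C)/4n)^a/(2+2e^{2\Delta})$. Hence the $r$-conductance $\phi_r$ is at least $(r\mu(A)^2/8n)^a/(2+2e^{2\Delta})$. By Lov\'asz and Simonovits \cite{LoS}, the distance after $t$ steps is at most $Mr+M(1-\phi_r^2/2)^t$. Take $r=s/(2M)$.
\end{proof}

\subsection{Ordered pairs of measures}

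This subsection contains the tools common to Theorems~\ref{thm:plane} and~\ref{thm:key}. Write $J_v=(J_{vi})_i$, $h(A)=\sum_{i\in A}h_i$, and $e_v$ for the unit vector at $v$. Vectors are restricted to subsets of $V$ without change of notation.

A \emph{pair} on $W\subset V$ is a pair $P=(\alpha,\omega)$ of nonnegative measures on $\{-1,1\}^W$. It is \emph{ordered} if $\alpha(G)\leq\omega(G)$ for all increasing $G$. The two measures then have the same mass $|P|$, and by Strassen's theorem they have a \emph{monotone coupling}, that is, one supported on $\{x\leq y\}$. Let $D=\{i:x_i\neq y_i\}$. For a set function $\Phi$, let $\cost_\Phi(P)$ be the least integral of $\Phi(D)$ under a monotone coupling. It is subadditive, positively homogeneous and continuous on the cone of ordered pairs. The event $\{u\in D\}$ has mass $d_u(P)=\frac12(\omega(x_u)-\alpha(x_u))$ under every monotone coupling.

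For $h\in[0,\infty)^W$, call a pair \emph{$h$-admissible} if
\begin{equation}\label{eq:adm}
\alpha(x^i)\,\omega(y^i)\geq e^{-4h_i-4J_i(D)}\,\alpha(x)\,\omega(y)\qquad\text{for all }x\leq y\text{ and }i\in D .
\end{equation}
This property survives increasing $h$, multiplying $\alpha$ and $\omega$ by constants, and restricting both to a convex set. For an Ising measure $\nu$ with couplings $J$ and any field, $(\nu,\nu)$ satisfies \eqref{eq:adm} with $h=0$ and equality. Hence $(\nu,\nu)$ is $0$-admissible for each $\nu$ in Theorem~\ref{thm:key}. Define the \emph{tilt} by $k\in\mathbb R^W$ and the \emph{section} at $v\in W$ by
\[
P^k=(\alpha e^{-k\cdot x},\ \omega e^{k\cdot x}),\qquad
P^{[v]}=\big(\alpha(\,\cdot\,,x_v=-1),\ \omega(\,\cdot\,,x_v=1)\big).
\]
If $P$ is $h$-admissible and $k\geq0$, then $P^k$ is $(h+k)$-admissible, and $P^{[v]}$ is an $(h+J_v)$-admissible pair on $W\setminus v$. For a pair $Q$ on $W\setminus v$, let $\widehat Q$ be the pair on $W$ obtained by placing its first measure on $\{x_v=-1\}$ and its second on $\{x_v=1\}$.

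The \emph{matched mass} of a pair is
\[
m(P)=\inf\tfrac12\big(\alpha(F)+\omega(G)\big),
\]
over all $F,G\geq0$ such that $F(x)G(y)\geq1$ whenever $x\leq y$ and $\alpha(x)\omega(y)>0$. It has three elementary properties.
\begin{itemize}
\item[(m1)] It is superadditive, for sums and for integrals of pairs.
\item[(m2)] If $\alpha'(x)\omega'(y)\leq c^2\alpha(x)\omega(y)$ for all $x\leq y$, with $c>0$, then $m(\alpha',\omega')\leq c\,m(\alpha,\omega)$.
\item[(m3)] $m(P)\leq\sqrt{\alpha(1)\omega(1)}$, with equality if $P$ is ordered.
\end{itemize}
For (m1), functions feasible for a sum are feasible for each term. For (m2), use $cF\alpha/\alpha'$ and $cG\omega/\omega'$. For (m3), use constants, and for equality integrate $F(x)+G(y)\geq2$ against a monotone coupling.

\begin{lemma}[Sorting]\label{lem:sort}
For every pair $P$ there are a decreasing $\varphi\geq0$ on the support of $\alpha$ and an increasing $\psi\geq0$ on the support of $\omega$ that attain the infimum defining $m(P)$. They depend continuously on $P$ when the supports are fixed. The pair $\sort P=(\alpha\varphi,\omega\psi)$ has mass $m(P)$ and is a sum of ordered pairs
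\[
(c_L\alpha\1_L,\ c_L^{-1}\omega\1_L),
\]
with $c_L>0$ and disjoint convex sets $L$. The function $k\mapsto m(P^k)$ is convex and differentiable, and its partial derivative in $k_u$ is $d_u(\sort P^k)$.
\end{lemma}

We call these summands the \emph{pieces} of $P$. They are $h$-admissible if $P$ is.

\begin{proof}
Let $\rho$ be the isotonic regression of $\alpha/(\alpha+\omega)$ with weights $\alpha+\omega$. Then $\rho>0$ where $\alpha>0$, and $\rho<1$ where $\omega>0$. The functions $\varphi=\sqrt{(1-\rho)/\rho}$ and $\psi=\sqrt{\rho/(1-\rho)}$ are feasible. On a level set $L$, \eqref{eq:iso} reads $(1-\rho)\alpha(\1_LG)\leq\rho\,\omega(\1_LG)$. So levels with $0<\rho<1$ give ordered pieces, and the other levels contribute nothing to $\sort P$. Feasibility gives $m(P)\leq|\sort P|$, and (m1)--(m3) give the reverse inequality.

The feasible set for $P^k$ does not depend on $k$ and is closed under weighted geometric means, so $m(P^k)$ is convex in $k$. Freezing the optimizer at one value of $k$ gives a smooth majorant that touches it there. This proves differentiability and the formula.
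\end{proof}

The next lemma lowers $h_v$ by removing mass on which the two configurations disagree at $v$.

\begin{lemma}[Peeling]\label{lem:peel}
Let $P=(\alpha,\omega)\neq0$ be ordered and $h$-admissible. Then $\alpha$ and $\omega$ have the same support $K$, which is convex. If $h=0$ then $\alpha=\omega$. If $h_v>0$, there are $\tau\in[0,h_v]$ and a continuous family $P(r)=(\alpha_r,\omega_r)$, $0\leq r\leq\tau$, with $P(0)=P$, such that:
\begin{enumerate}
\item[(i)] $P(r)$ is ordered and $(h-re_v)$-admissible;
\item[(ii)] $\frac d{dr}P(r)=-2\widehat Q(r)$ for $r<\tau$, where $Q(r)=\sort(P(r)^{[v]})$;
\item[(iii)] $\alpha_r(x)\omega_r(y)\leq e^{-4r}\alpha(x)\omega(y)$ whenever $x\leq y$ and $x_v<y_v$;
\item[(iv)] either $\tau=h_v$, or $P(\tau)$ is a finite sum of ordered $(h-\tau e_v)$-admissible pairs with supports smaller than $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\leq y$ and $\alpha(x)\omega(y)>0$, repeated use of \eqref{eq:adm} shows that both measures are positive on the whole interval $[x,y]$. Since $P$ is ordered, every point of either support is an endpoint of such an interval. This proves the first claim.

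If $h=0$, then \eqref{eq:adm} with $y=x^i$ shows that $\alpha/\omega$ increases along the edges of $K$. By convexity it is increasing on $K$. The order then gives $\sum_K(\alpha-\omega)\log(\alpha/\omega)\leq0$, so $\alpha=\omega$.

Now let $h_v>0$. Call a monotone set $U$ \emph{tight} if $\emptyset\neq U\cap K\neq K$ and the two measures give it equal mass. The restrictions of an ordered pair to a tight $U$ and to $U^c$ are ordered: for monotone $U'$, test the order on $U\cap U'$ and on $U\cup U'$. So if $P$ has a tight set we take $\tau=0$.

Otherwise we solve the equation in (ii), which has the form $\dot\alpha_r=-2\varphi_r\alpha_r$, $\dot\omega_r=-2\psi_r\omega_r$. Here $\varphi_r$ vanishes on $\{x_v=1\}$ and is decreasing on $K$, while $\psi_r$ vanishes on $\{x_v=-1\}$ and is increasing on $K$. The right side is continuous on pairs that are positive on $K$, so a solution exists by Peano's theorem. It decreases in $r$, and it can be continued until some coordinate tends to zero. Stop at the first time $\tau$ when this happens, when a set becomes tight, or when $r=h_v$. The two masses stay equal, so the pair stays ordered.

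If $x\leq y$ lie in $K$ and $x_v<y_v$, then $\varphi_r(x)+\psi_r(y)\geq2\sqrt{\varphi_r(x)\psi_r(y)}\geq2$. This gives (iii). It also gives \eqref{eq:adm} for $i=v$ with $h_v-r$, because the left side of \eqref{eq:adm} does not change. For $i\neq v$, \eqref{eq:adm} persists because $\alpha_r/\alpha$ is increasing and $\omega_r/\omega$ is decreasing on $K$. These properties pass to the limit $r\uparrow\tau$, and (iv) follows from the choice of $\tau$.
\end{proof}

We will use the lemma in inductions on the number of nonzero entries of $h$, and then on $|K|$. By (iv), the induction hypothesis applies to $P(\tau)$ or to its summands. By (ii),
\begin{equation}\label{eq:cost}
\cost_\Phi(P)\leq\cost_\Phi(P(\tau))+2\int_0^\tau\cost_{\Phi(\cdot\,\cup v)}(Q(r))\,dr .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:key}}

We will bound an exponential moment of $|D|$ by a concave function of the pair. Concavity lets us average over $\nu$ and evaluate the bound at $\mu$. The assumption on the field is used only in this last step.

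\paragraph{Random currents.}
We use polynomials $p=\sum_Ap(A)\xi^A$ in commuting variables $(\xi_i)_{i\in V}$ with $\xi_i^2=0$, where $\xi^A=\prod_{i\in A}\xi_i$. Inequalities between polynomials are coefficientwise. When working on $W\subset V$ we set $\xi_i=0$ for $i\notin W$. Let
\[
Z^h_A=2^{-|A|}\sum_{x\in\{-1,1\}^A}\exp\Big(\sum_{\{i,j\}\subset A}J_{ij}x_ix_j+h\cdot x\Big).
\]
Expanding each $e^{J_{ij}x_ix_j}$ in its power series, as in \cite{Aiz}, and grouping connected components gives
\begin{equation}\label{eq:exp}
\sum_AZ_A^h\,\xi^A=\exp(c^h),\qquad
c^h(A)=\sum_{\mathbf n}\prod_{\{i,j\}\subset A}\frac{J_{ij}^{\mathbf n_{ij}}}{\mathbf n_{ij}!}\prod_{i\text{ odd}}\sinh h_i\prod_{i\text{ even}}\cosh h_i .
\end{equation}
The sum is over connected loopless multigraphs $\mathbf n$ with vertex set $A$, parity refers to degrees, and $c^h(\emptyset)=0$. Thus $c^h(A)$ is an even entire function of $(h_i)_{i\in A}$ with nonnegative Taylor coefficients.

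Fix $v$, write $\partial_v=\partial/\partial h_v$, and decompose each polynomial as $p=p_0+\xi_vp_1$ with $p_0,p_1$ free of $\xi_v$. For $v\notin A$ we have $Z^h_{A\cup v}=\frac12(e^{h_v}Z_A^{h+J_v}+e^{-h_v}Z_A^{h-J_v})$. The coefficient of $\xi_v$ in $\exp(c^h)$ is $c_1^h\exp(c_0^h)$. Therefore
\begin{equation}\label{eq:E}
(\partial_v+1)c_1^h=e^{h_v}E^h,\qquad\text{where }E^h=\exp\big(c_0^{h+J_v}-c_0^h\big).
\end{equation}
Note that $E^h\geq0$ when $h\geq0$.

\paragraph{Deleting a set of sites.}
For a pair $P$ on $W$ and $A\subset W$, define the pair $P_A=(\alpha_A,\omega_A)$ on $W\setminus A$ by
\[
\alpha_A(z)=b_A\,\alpha(-\1_A,z)\,e^{\sum_{i\in A}J_i\cdot z},\qquad
\omega_A(z)=b_A\,\omega(\1_A,z)\,e^{-\sum_{i\in A}J_i\cdot z},
\]
where $b_A=2^{|A|}\exp(-\sum_{\{i,j\}\subset A}J_{ij})$. It is $h$-admissible if $P$ is. Directly from the definitions,
\begin{equation}\label{eq:rules}
(P_A)_B=P_{A\cup B},\qquad (P^k)_A=e^{k(A)}(P_A)^k,\qquad P^{[v]}=\tfrac12(P_{\{v\}})^{J_v}.
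\end{equation}
Put
\[
N_A^h(P)=e^{-h(A)}m(P_A),\qquad\langle p,P\rangle_h=\sum_{A\subset W}p(A)N_A^h(P).
\]
Each $N_A^h$ is superadditive. By (m1) and (m2),
\begin{equation}\label{eq:pieces}
\sum_{P'\text{ a piece of }P}N^h_A(P')\leq N_A^h(P).
\end{equation}
If $Q$ is a pair on $W\setminus v$ and $v\notin A$, then $N_A^h(\widehat Q)=N_A^{h+J_v}(Q)$.

\begin{lemma}\label{lem:current}
Let $P$ be an $h$-admissible pair on $W$. Then
\begin{align}
d_u(P)&\leq\langle\partial_uc^h,P\rangle_h&&\text{for }u\in W,\text{ if $P$ is ordered},\label{eq:one}\\
m(P^k)&\leq\langle\exp(c^{h+k}-c^h),P\rangle_h&&\text{for }k\in[0,\infty)^W.\label{eq:tilt}
\end{align}
\end{lemma}

When $P$ consists of the Ising weights with fields $-h$ and $h$, both bounds are equalities by \eqref{eq:exp}. We prove the lemma with the help of the following criterion, which will be used again.

\begin{lemma}\label{lem:crit}
Assume that \eqref{eq:tilt} holds on all proper subsets of $W$. Let $C\geq0$, let $\Phi$ be a function on subsets of $W$, and let $p^h\geq0$ be smooth in $h\in[0,\infty)^W$, with $p^0(\emptyset)\geq\Phi(\emptyset)$. Suppose that for each $v\in W$ the polynomial $p_0^h$ does not depend on $h_v$, and that for each $v$ and $h$ there is $q\geq p_0^h$, free of $\xi_v$, such that
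\begin{enumerate}
\item[(a)] $\cost_{\Phi(\cdot\,\cup v)}(Q)\leq\langle q,Q\rangle_{h+J_v}+C|Q|$ for all ordered $(h+J_v)$-admissible $Q$ on $W\setminus v$;
\item[(b)] $(\partial_v+1)p_1^h\geq e^{h_v}E^h\,(q-p_0^h)$.
\end{enumerate}
Then every ordered $h$-admissible pair on $W$ satisfies
$\cost_\Phi(P)\leq\langle p^h,P\rangle_h+2C|h|_1|P|$.
\end{lemma}

\begin{proof}
We use the induction described after Lemma~\ref{lem:peel}. If $h=0$, then $\alpha=\omega$ and the cost is $\Phi(\emptyset)m(P)$. Otherwise peel at a site $v$ with $h_v>0$, and write $h^r=h-re_v$ and $p_0=p_0^h$. The claimed bound is superadditive, so it holds for $P(\tau)$ with $h^\tau$ in place of $h$.

Fix $r<\tau$. For $A\subset W\setminus v$, let $T_A$ be the sum of $N_A^{h+J_v}$ over the pieces of $P(r)^{[v]}$. Superadditivity gives $T_A\leq N_A^h(\widehat Q(r))$. By \eqref{eq:pieces}, \eqref{eq:rules} and \eqref{eq:tilt} we also have
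\[
T_A\leq\tfrac12e^{-h(A)}m\big((P(r)_{A\cup v})^{J_v}\big)
\leq\tfrac12e^{h_v-r}\sum_{B\subset W\setminus(A\cup v)}E^h(B)\,N^{h^r}_{A\cup B\cup v}(P(r)).
\]
Moreover, (iii) and (m2) give $N_{A'}^{h^r}(P(r))\leq e^{-r}N_{A'}^h(P)$ for $v\in A'$ and $r\leq\tau$.

Apply (a) at $h^r$ to each piece and write $q=p_0+(q-p_0)$. Use the first bound on $T_A$ for $p_0$, and the second bound together with (b) for $q-p_0$. We obtain
\[
2\cost_{\Phi(\cdot\,\cup v)}(Q(r))\leq2\langle p_0,\widehat Q(r)\rangle_h+e^{-r}\big\langle\xi_v(\partial_v+1)p_1^{h^r},P\big\rangle_h+2C|P| .
\]
For the remaining pair,
\[
\cost_\Phi(P(\tau))\leq\langle p_0,P(\tau)\rangle_h+e^{-\tau}\langle\xi_vp_1^{h^\tau},P\rangle_h+2C(|h|_1-\tau)|P| .
\]
Insert these bounds in \eqref{eq:cost}. Since $P=P(\tau)+2\int_0^\tau\widehat Q(r)\,dr$, the terms with $p_0$ add up to at most $\langle p_0,P\rangle_h$. Since $e^{-r}(\partial_v+1)p_1^{h^r}=-\frac d{dr}(e^{-r}p_1^{h^r})$, the terms with $p_1$ add up to $\langle\xi_vp_1^h,P\rangle_h$. The terms with $C$ add up to $2C|h|_1|P|$.
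\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:current}]
We use induction on $|W|$, the case $W=\emptyset$ being trivial. For \eqref{eq:one}, apply Lemma~\ref{lem:crit} with $\Phi(D)=\1_{u\in D}$, $p^h=\partial_uc^h$ and $C=0$. For $v\neq u$ take $q=\partial_uc_0^{h+J_v}$, so that (a) is the induction hypothesis. For $v=u$ we have $p_0^h=0$ and take $q=1$. In both cases (b) holds with equality, as one sees by applying $\partial_u$ to \eqref{eq:E}.

For \eqref{eq:tilt}, let $y_B(s)=e^{-h(B)}m((P_B)^{sk})$ for $B\subset W$ and $s\in[0,1]$. By Lemma~\ref{lem:sort}, \eqref{eq:one} applied to the pieces, \eqref{eq:pieces} and \eqref{eq:rules},
\[
y_B'(s)\leq\sum_{A\subset W\setminus B}\Big(\frac d{ds}c^{h+sk}(A)\Big)\,y_{A\cup B}(s).
\]
The polynomial $R_s=\exp(c^{h+k}-c^{h+sk})$ is nonnegative and satisfies $R_s'=-R_s\frac d{ds}c^{h+sk}$. Hence $\sum_BR_s(B)y_B(s)$ is decreasing in $s$. Its values at $s=1$ and $s=0$ are the two sides of \eqref{eq:tilt}.
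\end{proof}

\paragraph{An exponential moment.}
Polynomials in $\xi$ may be substituted for the arguments of an entire function. Define polynomials $\zeta_i$ and $\theta_i$ by
\begin{equation}\label{eq:zeta}
\zeta_i=\eta+\sum_jJ_{ij}\theta_j,\qquad
\theta_i=\sum_{A\ni i}\big(c^\zeta(A)-c^0(A)\big)\xi^A .
\end{equation}
The iteration started from $\zeta_i=\eta$ stabilizes, since the terms of degree $d$ in $\theta$ depend only on terms of lower degree in $\zeta$. It gives a solution with $\zeta_i,\theta_i\geq0$. One may think of $\theta_i$ as the generating function of trees of disjoint current clusters whose root contains $i$. Put
\begin{equation}\label{eq:p}
p^h=\exp(F^h),\qquad F^h=c^{h+\zeta}-c^h-c^\zeta+c^0+h\cdot\theta .
\end{equation}
Then $F^0=0$, and all Taylor coefficients of $F^h$ in $h$ are nonnegative.

\begin{lemma}\label{lem:moment}
For every ordered $h$-admissible pair $P$ and every $\ell\geq0$,
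\[
\sum_ud_u(P)\leq2\ell|h|_1|P|+\eta^{-1}e^{-\eta\ell}\langle p^h-1,P\rangle_h .
\]
\end{lemma}

\begin{proof}
Fix $v$ and let $q=e^\eta p_0^{h+J_v}\geq p_0^h$. We check (b) of Lemma~\ref{lem:crit}. Let $\bar\zeta,\bar\theta$ be obtained from $\zeta,\theta$ by setting $\xi_v=0$. Since $\bar\theta_v=0$, the polynomial $p_0^h=\exp(F_0^h)$ does not depend on $h_v$. We have $p_1^h=p_0^hF_1^h$, with
\[
F_1^h=c_1^{h+\bar\zeta}-c_1^h+(h_v-1)\big(c_1^{\bar\zeta}-c_1^0\big)+R .
\]
Here $R$ collects the contributions of the sets $A\not\ni v$ to the first four terms of $F^h$, and those of $h_i\theta_i$ for $i\neq v$. It is nonnegative and independent of $h_v$. As $(\partial_v+1)(h_v-1)=h_v\geq0$, identity \eqref{eq:E} gives
\[
(\partial_v+1)p_1^h\geq e^{h_v}p_0^h\big(e^{\bar\zeta_v}E^{h+\bar\zeta}-E^h\big).
\]
Using $\bar\zeta_v=\eta+J_v\cdot\bar\theta$, we compute
\[
p_0^h\,e^{\bar\zeta_v}E^{h+\bar\zeta}
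=\exp\big(\eta+c_0^{h+J_v+\bar\zeta}-c_0^h-c_0^{\bar\zeta}+c_0^0+(h+J_v)\cdot\bar\theta\big)=E^hq .
\]
This proves (b).

By induction on $|W|$, Lemma~\ref{lem:crit} with $C=0$ now gives $\cost_\Phi(P)\leq\langle p^h,P\rangle_h$ for $\Phi(D)=e^{\eta|D|}$. Indeed, (a) is the induction hypothesis multiplied by $e^\eta$. This bound also supplies (a) for
\[
\Phi(D)=e^{\eta|D|}+C\1_{D\neq\emptyset},\qquad C=\eta\ell e^{\eta\ell}.
\]
A second use of Lemma~\ref{lem:crit} gives a monotone coupling under which the integral of this $\Phi$ is at most $\langle p^h,P\rangle_h+2C|h|_1|P|$. To finish, note that $\eta e^{\eta\ell}|D|\leq\Phi(D)-1$ and $\langle1,P\rangle_h=|P|$.
\end{proof}

\paragraph{The role of the field.}
Let $\Xi=\sum_v\partial_vp^h|_{h=0}$. Since $c^h$ is even in $h$, \eqref{eq:p} gives $\Xi=\sum_v((\partial_vc)^\zeta+\theta_v)$. Write $Z_W=Z_W^g$. We claim that
\begin{equation}\label{eq:Xi}
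\sum_A\Xi(A)\,Z_{V\setminus A}/Z_V\leq2n .
\end{equation}
Since $Z_W^g=Z_W^{-g}$, we may assume that $g_i\geq\gamma$ for all $i$. For $p\geq0$ let
\[
\|p\|=\max_{W\subset V}\sum_{A\subset W}p(A)\,Z_{W\setminus A}/Z_W .
\]
This quantity is subadditive and submultiplicative. For $i\in W$, \eqref{eq:exp} and its derivative in $g_i$ give
\begin{equation}\label{eq:root}
\sum_{i\in A\subset W}c^g(A)Z_{W\setminus A}=Z_W,\qquad
\sum_{i\in A\subset W}\partial_ic^g(A)Z_{W\setminus A}=\partial_iZ_W\leq Z_W .
\end{equation}
Suppose that $\|\zeta_j\|\leq2\eta$ for all $j$, and recall that $2\eta\leq\gamma$. Expand $c^\zeta(A)-c^0(A)$ into monomials in $\zeta$. These have degree at least two, so
\[
\sum_{B\subset W}\theta_i(B)Z_{W\setminus B}
\leq\sum_{i\in A\subset W}\big(c^{2\eta\1}(A)-c^0(A)\big)Z_{W\setminus A}
\leq(2\eta/\gamma)^2Z_W .
\]
Hence $\|\eta+\sum_jJ_{ij}\theta_j\|\leq\eta+4\Delta\eta^2/\gamma^2\leq2\eta$. So the bound $\|\zeta_j\|\leq2\eta$ is preserved by the iteration and holds for the solution of \eqref{eq:zeta}. It follows that $\|\theta_v\|\leq1$. The same expansion with the second part of \eqref{eq:root} gives $\|(\partial_vc)^\zeta\|\leq1$. This proves \eqref{eq:Xi}.

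\paragraph{Conclusion.}
Fix $\ell\geq0$ and a value of $\nu$. Let $P=(\nu,\nu)$ and $z(h)=m(P^h)$. By Lemma~\ref{lem:sort}, $z$ is convex, differentiable and increasing, and $z(0)=1$. Put
\[
n_A(\nu)=\sqrt{\alpha_A(1)\,\omega_A(1)},\qquad
\chi(\nu)=2\ell+\eta^{-1}e^{-\eta\ell}\sum_A\Xi(A)\,n_A(\nu),
\]
where $(\alpha_A,\omega_A)=P_A$. By (m3), $N_A^h(P^h)\leq n_A(\nu)+o(1)$ as $h\to0$.

Let $h^*$ maximize $z$ on the sphere $|h|=s$. As $z$ is increasing, we may take $h^*\geq0$. Then $\nabla z(h^*)=\lambda h^*$ with $\lambda=\sum_u\partial_uz(h^*)/|h^*|_1$. Apply Lemma~\ref{lem:moment} to the pieces of the $h^*$-admissible pair $P^{h^*}$ and sum using \eqref{eq:pieces}. Since $p^{h^*}-1\leq|h^*|_1\Xi+O(s^2)$, we get $\lambda\leq\chi(\nu)+o(1)$ as $s\to0$. By convexity, for every $h$ with $|h|=s$,
\[
z(h)-1\leq z(h^*)-z(0)\leq h^*\cdot\nabla z(h^*)\leq(\chi(\nu)+o(1))s^2 .
\]
On the other hand, the two measures in $P^h$ have the same support. So the optimizer in Lemma~\ref{lem:sort} has the form $\varphi=e^{-G}$, $\psi=e^G$ with $G$ increasing, and
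\[
z(h)=\nu(\cosh(h\cdot x+G))\geq1+\tfrac12\nu\big((h\cdot x+G)^2\big).
\]
Let $b_i=-\Cov_\nu(f,x_i)$. If $b\neq0$, take $h=sb/|b|$. The hypothesis on $f$ gives
\[
s|b|=-\Cov_\nu(f,h\cdot x)\leq-\Cov_\nu(f,h\cdot x+G)\leq\sqrt{2\Var_\nu(f)\,(z(h)-1)} .
\]
Letting $s\to0$, we find that $|b|^2\leq2\chi(\nu)\Var_\nu(f)$.

The masses $\alpha_A(1)$ and $\omega_A(1)$ are linear in $\nu$. For $\nu=\mu$ they equal $e^{-g(A)}Z_{V\setminus A}/Z_V$ and $e^{g(A)}Z_{V\setminus A}/Z_V$. By Cauchy--Schwarz, $\E n_A(\nu)\leq Z_{V\setminus A}/Z_V$. Using \eqref{eq:Xi} and $\Var_\nu(f)\leq1/4$, we arrive at
\[
\E|b|^2\leq4\ell\cD+\eta^{-1}ne^{-\eta\ell}.
\]
Take $\ell=\eta^{-1}\log(n/\cD)$ and note that $\log(n/\cD)\geq1$. This proves Theorem~\ref{thm:key}. \qed

\subsection{Proof of Theorem~\ref{thm:plane}}

In zero field we replace currents by the FK model, for which we refer to \cite{Gri}. Add a ghost vertex to $W$. Consider the random cluster measure with cluster weight $2$, with parameter $1-e^{-2J_{ij}}$ on the edge $ij$, and with parameter $1-e^{-2h_i}$ on the edge from $i$ to the ghost. Let $\cC\subset W$ be the cluster of the ghost, and write $\E_h$ for the expectation. For $T\subset W$, call $D$ \emph{$T$-connected} if each of its components, in the graph of positive couplings, meets $T$.

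\begin{lemma}\label{lem:FK}
Let $T$ contain the support of $h$, and let $\Phi$ be a set function whose restriction to $T$-connected sets is increasing. Every ordered $h$-admissible pair satisfies $\cost_\Phi(P)\leq|P|\,\E_h\Phi(\cC)$.
\end{lemma}

\begin{proof}
We use induction on $|W|$, followed by the induction described after Lemma~\ref{lem:peel}. The case $h=0$ is clear, so peel at a site $v$ with $h_v>0$. Let $F(r)=\E_{h-re_v}\Phi(\cC)$, and let $\sigma(r)$ be the probability that $v\in\cC$ under the same measure. Let $F_\infty$ be the expectation of $\Phi(\cC)$ when $v$ is identified with the ghost. This is the model on $W\setminus v$ with field $h+J_v$, with $v$ added to $\cC$. By monotonicity $F_\infty\geq F(r)$. The induction hypothesis, with the neighbors of $v$ added to $T\setminus v$, gives $\cost_{\Phi(\cdot\,\cup v)}(Q(r))\leq|Q(r)|F_\infty$.

Increasing $h_v$ by $t$ amounts to adding a parallel ghost edge, which is open with probability $(1+\sigma)t+O(t^2)$. Hence
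\[
F'=-(1+\sigma)(F_\infty-F),\qquad\sigma'=-(1-\sigma^2).
\]
Let $d(r)=d_v(P(r))/|P(r)|$. By (m3),
\[
2|Q(r)|\leq\alpha_r(x_v=-1)+\omega_r(x_v=1)=(1+d(r))\,|P(r)| .
\]
Both $|P(r)|$ and $d_v(P(r))$ have derivative $-2|Q(r)|$. So $|P(\tau)|>0$ and $d'\geq-(1-d^2)$. By induction $d(\tau)\leq\sigma(\tau)$, and comparison of the differential equations gives $d\leq\sigma$ on $[0,\tau]$. It follows that
\[
\frac d{dr}\big(|P(r)|F(r)\big)=-2|Q(r)|F-(1+\sigma)|P(r)|(F_\infty-F)\leq-2|Q(r)|F_\infty .
\]
Integrating and using \eqref{eq:cost} completes the induction.
\end{proof}

For a convex $K\subset\Omega$ and $R\subset V$, let $\Pi_R$ be the projection in $L^2(\mu\1_K)$ onto the cone of functions that are increasing when the spins outside $R$ are fixed. Let $\cD_R^K(f)=\|f-\Pi_Rf\|^2$, with the norm of this space.

\begin{lemma}\label{lem:blocks}
Let $R=R_1\cup R_2$ and $0\leq\kappa<1$. For $\{k,l\}=\{1,2\}$ and $h_i=J_i(R\setminus R_k)$, suppose that every ordered $h$-admissible pair $P$ on $R_k$ that is supported on restrictions of elements of $K$ has a monotone coupling giving mass at most $\kappa|P|$ to $\{D\not\subset R_l\}$. Then
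\[
(1-\kappa)\,\cD^K_R(f)\leq\cD^K_{R_1}(f)+\cD^K_{R_2}(f)\qquad\text{for all }f .
\]
\end{lemma}

\begin{proof}
Both sides are sums over the configurations outside $R$. Let $\lambda\leq2$ be the infimum of $(\cD^{K'}_{R_1}(f)+\cD^{K'}_{R_2}(f))/\cD_R^{K'}(f)$ over convex $K'\subset K$ on which these spins are fixed, and over $f$ with positive denominator. We must show that $\lambda\geq1-\kappa$.

Splitting $K'$ into the level sets of $\Pi_Rf$ preserves the sum of the denominators, by \eqref{eq:iso}, and does not increase the sum of the numerators. So we may require $\Pi_Rf=0$ and $\|f\|=1$. The infimum is then attained by compactness; fix a minimizer $(K',f)$. The squared distance to a closed convex set is differentiable, with gradient $2(f-\Pi f)$. The first order condition therefore reads
\begin{equation}\label{eq:eigen}
\Pi_{R_1}f+\Pi_{R_2}f=(2-\lambda)f .
\end{equation}
Let $v_k(F)\geq0$ be the maximum of $F(x)-F(y)$ over $x\leq y$ in $K'$ that agree outside $R_k$. We claim that
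\begin{equation}\label{eq:contract}
v_2(\Pi_{R_1}f)\leq v_2(f)+\kappa v_1(f).
\end{equation}
By symmetry the same then holds with the indices exchanged. Also $v_k(\Pi_{R_k}f)=0$. The sublinear functional $v_1+v_2$ is positive at $f$, and applying it to \eqref{eq:eigen} gives $2-\lambda\leq1+\kappa$, as required.

To prove \eqref{eq:contract}, take $x\leq y$ in $K'$. Let $\alpha,f_-,\rho_-$ be the restrictions of $\mu\1_{K'},f,\Pi_{R_1}f$ to configurations equal to $x$ outside $R_1$. Define $\omega,f_+,\rho_+$ from $y$ in the same way. Extend $\rho_\pm$ to increasing functions on $\{-1,1\}^{R_1}$. Put $s_-=\Pi_{R_1}f(x)$ and $s_+=\Pi_{R_1}f(y)$. The set $U=\{\rho_-\geq s_-\}\cap\{\rho_+\leq s_+\}$ is convex and contains the restrictions of $x$ and $y$. So $(\alpha\1_U,\omega\1_U)$ is $h$-admissible and has positive matched mass. Let $\varphi,\psi$ be given for it by Lemma~\ref{lem:sort}.

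On each level set of $\rho_-$ the function $\1_U\varphi$ is decreasing, and on each level set of $\rho_+$ the function $\1_U\psi$ is increasing. So \eqref{eq:iso} gives
\[
\alpha\big(\1_U\varphi\,(f_--s_-)\big)\geq0,\qquad\omega\big(\1_U\psi\,(f_+-s_+)\big)\leq0 .
\]
Couple each piece as in the hypothesis, add the couplings and normalize. We get random $X\leq Y$ in $K'$ with $s_--s_+\leq\E(f(X)-f(Y))$, which differ outside $R_2$ with probability at most $\kappa$. Go from $X$ to $Y$ by changing first the spins in $R_2$ and then the others. The intermediate point lies in $K'$ by convexity, and \eqref{eq:contract} follows.
\end{proof}

We now apply the recursion of Lubetzky and Sly \cite{LS}. Let $R\subset V$ be a rectangle whose longer side is $s\geq2$. Let $R_1$ and $R_2$ consist of its first and last $\lfloor2s/3\rfloor$ layers in that direction, and continue until single sites are reached. The longer side shrinks by a factor of at least $3/2$ every two steps. So the depth is $O(\log L)$ and there are $L^{O(1)}$ leaves. For single sites,
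\[
\sum_i\cD^K_{\{i\}}(\1_S)\leq n\delta(S).
\]
In the FK model on $R_k$ there are at most $s$ ghost edges, and all of them are closed with probability at least $e^{-2\beta s}$. By Lemma~\ref{lem:FK}, we can therefore always take
\begin{equation}\label{eq:crude}
1-\kappa=e^{-2\beta s}.
\end{equation}

\emph{Part (a).} Take $K=\Omega$. The event $\cC\not\subset R_l$ requires an open crossing of $R_1\cap R_2$, which has at least $(s-4)/3$ layers, each of length at most $s$. By \cite[Theorem 1.1]{DHN}, at $\beta_c$ the probability of crossing a rectangle of bounded aspect ratio is bounded away from $1$, uniformly in the size and the boundary conditions. By monotonicity in $\beta$ and in the domain, Lemma~\ref{lem:FK} allows $1-\kappa\geq c$ for an absolute $c>0$; for bounded $s$ we use \eqref{eq:crude}. Iterating Lemma~\ref{lem:blocks} gives $\cD_V^\Omega(\1_S)\leq L^{O(1)}\delta(S)$, and \eqref{eq:round} finishes the proof.

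\emph{Part (b).} Plus boundary conditions act as a field on the boundary sites. Let $K$ be the monotone event that no connected set of minus spins has $\ell^\infty$ diameter $\ell$ or more. In the Edwards--Sokal coupling, such a set is surrounded by a dual open circuit. The dual model is subcritical with free boundary conditions, so its connection probabilities decay exponentially \cite{ABF}. Hence $\mu(K^c)\leq Cn^2e^{-c\ell}$, with constants depending on $\beta$. If $\epsilon(S)>0$, choose $\ell=O_\beta(\log(n/\epsilon(S)))$ with $\mu(K^c)\leq\epsilon(S)/2$.

Let $T$ be the support of $h$. Apply Lemma~\ref{lem:FK} to the indicator that $D$ is not $T$-connected. It gives a coupling in which $D$ is always $T$-connected. The lower configuration is minus on $D$ and is the restriction of an element of $K$. So $D$ cannot cross $R_1\cap R_2$ when $s\geq3\ell+4$, and for these $s$ we may take $\kappa=0$. For smaller $s$ we use \eqref{eq:crude}. The resulting factors multiply to $e^{O(\beta\ell)}$ along each branch of the recursion. Rounding as in \eqref{eq:round},
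\[
\epsilon(S)\leq\mu(K^c)+2\cD_V^K(\1_S)\leq\tfrac12\epsilon(S)+L^{O(1)}e^{O(\beta\ell)}\delta(S),
\]
which gives \eqref{eq:Q}.

\emph{Part (c).} If $g\neq0$ or $\beta\leq\beta_c$, use Theorem~\ref{thm:main} or part (a). If $g=0$ and $\beta>\beta_c$, let $S=\{\sum_ix_i\leq0\}$. The large deviation bound of \cite{CGMS} for free boundary conditions gives $\delta(S)\leq\mu(|\sum_ix_i|\leq1)\leq e^{-cL}$ for large $L$. By symmetry and \eqref{eq:decr}, $\epsilon(S)\to1/2$. So \eqref{eq:Q} fails for every $a$. \qed

\subsection{Discussions and open problems}

The exponent in Theorem~\ref{thm:main} is surely far from optimal. As $\gamma\to0$ it grows like $\exp(O(\gamma^{-2}))$, while Example~\ref{ex:CW} only forces order $\gamma^{-1}$. In zero field our answer is complete only for planar boxes. The proof of Theorem~\ref{thm:plane}(b) uses that a box of side $\log n$ can be cut by $O(\log n)$ edges, which is false in higher dimensions.

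\begin{question}
Does \eqref{eq:Q} hold on boxes of $\mathbb Z^d$, $d\geq3$, in zero field with plus boundary conditions, for every $\beta\geq\beta_c$?
\end{question}

Phase coexistence defeats the edge test, but a tester is free to compare distant configurations, for instance by flipping an FK cluster.

\begin{question}
Can monotonicity be tested with $\mathrm{poly}(n/\epsilon)$ queries under every ferromagnetic Ising measure?
\end{question}

We end with earlier work. For the uniform measure, Fei and Ferreira Pinto \cite{FF} found the order of the spectral gap under monotone censoring, by means of a directed Poincar\'e inequality for the squared distance $\cD$ used here. The first question of \cite{DM}, on $O(n\log n)$ mixing, was settled by Chen, with an improvement by Peres \cite{CP}. Stronger directed isoperimetric inequalities are known for the uniform measure \cite{KMS,PRW} and for biased product measures \cite{BKKM}. All these results concern independent coordinates.

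The closest precedent for our method is the inequality of Ding, Song and Sun \cite{DSS}, by which the response of a ferromagnet to changing the field from $g-h$ to $g+h$ is largest at $g=0$. Another proof was given by Ho \cite{Ho}. The idea of decomposing a pair into parts with $h_v=0$ and $h_v=\infty$, and the induction on the sites and on the support of $h$, come from \cite{DSS}. Lemma~\ref{lem:FK} extends their inequality to ordered pairs under convex constraints. A comparison with zero field gives no decay at low temperature, and this is why Theorem~\ref{thm:main} needs the concave bounds of Lemmas~\ref{lem:current} and~\ref{lem:moment}.

Stochastic localization is due to Eldan \cite{Eld}. The scheme that removes the Ising interaction was used for undirected inequalities by Chen and Eldan \cite{CE} and, in the form of a renormalization flow combined with \cite{DSS}, by Bauerschmidt and Dagallier \c{}\cite{BD}. El Alaoui, Eldan, Gheissari and Piana \cite{EEGP} obtained weak Poincar\'e inequalities by controlling covariances along typical localization paths. Our setting differs in that the relevant covariances are conditioned on the level sets of an isotonic regression, which depend on $S$ and need not be positively correlated.

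\end{document}
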